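\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rr}{\langle r\rangle}

\title[Novikov-Shubin numbers]{Novikov-Shubin numbers of homogeneous manifolds are not bilipschitz invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the large time decay exponent of the heat kernel on differential forms is not a bilipschitz invariant of homogeneous Riemannian manifolds. Every number in $(1,4]$ is the Novikov-Shubin number on $3$-forms of a homogeneous manifold bilipschitz to $\HH^3\times\HH^3$. We also show that on a nonamenable Galois covering of a closed manifold, the Witten deformation by a bounded function can change this exponent, uniformly over all translates of a fundamental domain.
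\end{abstract}

\maketitle

\section{Introduction}

The heat trace on a Galois covering of a closed manifold converges to the $L^2$-Betti number as time goes to infinity. The exponent of this convergence, the Novikov-Shubin number, arose from the work of Novikov and Shubin \cite{NS} on Morse inequalities. It does not depend on the invariant metric, and is even an equivariant homotopy invariant \cite{GS}. A basic problem is whether it depends only on the large scale geometry of the covering space. Gromov \cite[8.A$_6$]{G} suggested such a quasi-isometry invariance, and it is recorded as an open problem for groups in \cite[Remark 12.17]{L}.

The known general invariance theorems rely on amenability. For manifolds of bounded geometry with a regular exhaustion, Roe \cite{R} proved that the limit of the averaged heat trace is unchanged by a bounded change of the metric, and Guido and Isola \cite{GI} proved the same for its decay exponent. Sauer \cite{S} proved that quasi-isometric amenable groups of finite type have the same Novikov-Shubin numbers. Kato, Kishimoto and Tsutaya \cite{KKT} treated the Witten deformation by a bounded function which is not invariant under the deck group $G$. They integrate the heat kernel over each translate of a fundamental domain to get a function on $G$, the \emph{piecewise trace}, and derive Morse inequalities from the invariance of its limit on average. This too carries information only when $G$ is amenable.

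In all these results, amenability supplies an average. One may then expect that it is unnecessary when the heat kernel decays at the same rate everywhere, for instance on a homogeneous manifold. We show that this is false.

We first make the exponent precise. Let $X$ be a complete Riemannian manifold of bounded geometry, and let $f\colon X\to\R$ be bounded together with all its derivatives. Put $d_f=e^{-f}de^f$ and $\Delta_f=(d_f+d_f^*)^2$. Let $h_k(s,x)$ be the trace of the kernel function of $e^{-s\Delta_f}$ on $k$-forms at $(x,x)$.

\begin{definition}
The pair $(X,f)$ has the \emph{Novikov-Shubin number} $\alpha_k(X,f)=\alpha>0$ if
\[
  \int_{B(x,1)}h_k(s,y)\,dy=s^{-\alpha/2+o(1)}\quad(s\to\infty)
\]
uniformly in $x\in X$. We write $\alpha_k(X)=\alpha_k(X,0)$.
\end{definition}

If $X$ is a Galois covering of a closed manifold, then $\alpha_k(X)$ is the usual invariant of the Laplacian on $k$-forms, normalized by $\alpha_k(\R^n)=n$. For example, $\alpha_3(\HH^3\times\HH^3)=2$ by \cite{Lo,O}.

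Throughout the paper, let $M=A\times\R^2\times\R^2$ with coordinates $(t,z_1,z_2)$, where $t=(t_1,t_2)\in A=\R^2$. For $0<\omega<\pi$, let $M_\omega$ denote $M$ with the metric
\[
  q_\omega+e^{-2t_1}|dz_1|^2+e^{-2t_2}|dz_2|^2,\qquad
  q_\omega=\frac{dt_1^2+2\cos\omega\,dt_1dt_2+dt_2^2}{\sin^2\omega}.
\]
Then $M_{\pi/2}=\HH^3\times\HH^3$. The maps $(t_i,z_i)\mapsto(t_i+a_i,e^{a_i}z_i+c_i)$ form a solvable Lie group $S$ which acts simply transitively and isometrically on every $M_\omega$. Hence the identity map $M_\omega\to M_{\omega'}$ is bilipschitz, and each metric has bounded covariant derivatives of all orders with respect to the other.

Now we state the main theorems.

\begin{theorem}\label{main}
For $\frac{\pi}{4}\le\omega<\pi$, we have
\[
  \alpha_3(M_\omega)=\frac{\pi}{\omega}.
\]
\end{theorem}

\begin{theorem}\label{Witten}
Let $f=\sin 2\pi(t_1-t_2)$. For $\tau\in\R$, we have
\[
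  \alpha_3(\HH^3\times\HH^3,\tau f)=\frac{\pi}{2\arctan I_0(2\tau)},\quad\text{where}\quad I_0(2\tau)=\int_0^1e^{2\tau\sin 2\pi x}dx.
\]
This number is less than $2$ for $\tau\ne0$, and tends to $1$ as $\tau\to\infty$.
\end{theorem}

Thus the Novikov-Shubin number moves, both up and down, under arbitrarily small homogeneous deformations of a symmetric space. By the curvature formula for warped products, the eigenvalues of the curvature operator of $M_\omega$ are $0,-1,\cos\omega$. So we get the following.

\begin{corollary}
Let $G$ be a torsion free cocompact lattice in $\mathrm{PSL}_2(\mathbb{C})^2$. For every $\alpha\in(1,2]$, there is a homogeneous Hadamard manifold $X$ quasi-isometric to $G$ with $\alpha_3(X)=\alpha$.
\end{corollary}

After passing to a subgroup of finite index, $G$ has a relatively compact fundamental domain $K$ containing a unit ball. Then Theorem \ref{Witten} reads as follows in the setting of \cite{KKT}.

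\begin{corollary}
Let $\alpha$ be the number in Theorem \ref{Witten}. For every $\epsilon>0$, the piecewise trace satisfies
\[
  s^{-\alpha/2-\epsilon}\le\Tr(e^{-s\Delta_{\tau f}}\vert_{\Lambda^3})(g)=\int_{gK}h_3(s,x)\,dx\le s^{-\alpha/2+\epsilon}
\]
for all $g\in G$, once $s$ is large enough.
\end{corollary}

Theorem \ref{main} disproves quasi-isometry invariance for homogeneous manifolds and for Lie groups with left invariant metrics, even when one of the two spaces covers a closed aspherical manifold. It does not settle the problem for two \emph{discrete} groups, because $S$ is not unimodular and has no lattice.

The closest earlier result is due to Varopoulos \cite{V}. On certain nonunimodular Lie groups, the heat kernel on functions behaves like $e^{-\lambda_0s}s^{-\nu}$, where $\nu$ comes from Brownian motion in a cone and depends on the Laplacian. There $\lambda_0>0$ is itself not a bilipschitz invariant. We borrow the idea of a cone, and find one at the spectral value zero of the de Rham complex. We also use the homotopies given by flows, which are familiar in $L^p$-cohomology \cite{P}, the div-curl lemma and the homogenization of laminates of Murat and Tartar \cite{M,T}, and the three annulus argument of Simon \cite{Si}.

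In Section \ref{Fourier}, we reduce both theorems to a complex on the plane $A$, whose low energy forms are confined to the cone $t_1,t_2<0$. In Section \ref{Wall}, we prove that they do not concentrate on the walls of this cone. In Section \ref{Blow}, we identify their scaling limits with harmonic forms on the cone satisfying a Dirichlet or Neumann condition on each wall. In Section \ref{Density}, we show that the mixed condition determines the exponent, which proves the main theorems. In Section \ref{Questions}, we pose some questions.

\section{Fourier reduction}\label{Fourier}

In this section, we formulate a common generalization of the main theorems, and express the heat trace by operators on $A$.

\subsection{Effective angle}

Fix $0<\omega<\pi$ and a smooth function $F\colon\R/\Z\to\R$, and consider $f=F(t_1-t_2)$ on $M_\omega$. We define $\kappa\ge1$, $\Omega\in(0,\pi)$ and $\gamma$ by
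\[
  \kappa^2=\int_0^1e^{2F}\int_0^1e^{-2F},\qquad\tan\frac{\Omega}{2}=\kappa\tan\frac{\omega}{2},\qquad\gamma=\frac{\pi}{2\Omega}.
\]
By the action of $S$, the function $h_3(s,x)$ depends only on $s$ and $t_1-t_2\in\R/\Z$. Let $\bar h(s)$ be its average over $\R/\Z$.

\begin{theorem}\label{general}
If $\Omega\ge\frac{\pi}{4}$, then $\bar h(s)=s^{-\gamma+o(1)}$ as $s\to\infty$.
\end{theorem}

We equip $A$ with the metric $q_\omega$, for which $|dt_i|=1$ and the cone
\[
  \mathcal{C}=\{t\in A\mid t_1<0,\ t_2<0\}
\]
has angle $\omega$. Its boundary ray in $\{t_i=0\}$ is called the \emph{$i$-th wall}. Let $x,y$ be orthonormal linear coordinates which are positive multiples of $-t_1-t_2$ and $t_1-t_2$. We also use the metric $q'=dx^2+\kappa^2dy^2$, for which $\mathcal{C}$ has angle $\Omega$. Let $(r,\vartheta)$ be polar coordinates for $q'$ such that the first and the second walls are $\vartheta=0$ and $\vartheta=\Omega$. Then $|t_i|\le|t|\le r\le\kappa|t|$. We put
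\[
  \rr=1+r\quad\text{and}\quad U(a,b)=\{t\in A\mid a<r<b\}.
\]
Norms, adjoints and Hodge stars refer to $q_\omega$ unless they carry a prime.

\subsection{Reduced complex}

Let $E$ be the complex exterior algebra on $dt_1,dt_2,\theta_1,\eta_1,\theta_2,\eta_2$, where the last four generators are orthonormal and orthogonal to $dt_1,dt_2$. Let $N_i$ be the operator counting the factors $\theta_i,\eta_i$ of a monomial. On $C^\infty(A;E)$, we define
\[
  \dd^\circ=\sum_{i=1}^2dt_i\wedge(\partial_i+1-N_i),\qquad\dd=\dd^\circ+\sum_{i=1}^2e^{t_i}\theta_i\wedge,
\]
where $\partial_i=\partial/\partial t_i$. Then $\dd^2=0$. For $p\in\R/\Z$, we set
\[
  f_p(t)=F(t_1-t_2-p),\qquad\dd_p=e^{-f_p}\dd e^{f_p},\qquad D_p=\dd_p+\dd_p^*.
\]
The symbol of $D_p$ is Clifford multiplication. Hence $D_p$ is elliptic, and by \cite{C}, it is essentially self-adjoint and $e^{\sqrt{-1}sD_p}$ has propagation at most $|s|$. Even functions of $D_p$ preserve the degree. If $u$ has pure degree, then $|D_pu|^2=|\dd_pu|^2+|\dd_p^*u|^2$ pointwise. In the sequel, all constants are independent of $p$.

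Let $\Pi$ be the projection onto degree $3$, and let $W(t)=e^{t_1+t_2}$. We define a measure $\mu$ on $[0,\infty)$ by
\begin{equation}\label{mu}
  \int\phi^2\,d\mu=\int_0^1\|W\phi(D_p)\Pi\|_\HS^2\,dp
\end{equation}
for bounded even Borel functions $\phi\colon\R\to\R$.

\begin{lemma}\label{Plancherel}
The measure $\mu$ has polynomial growth, and $\bar h(s)=c\int e^{-s\lambda^2}d\mu(\lambda)$ for a constant $c>0$. Moreover, if $\phi$ is even and $\widehat\phi\in C_c^\infty(\R)$, then for any $\beta\ge0$,
\begin{equation}\label{HS}
  \int_0^1\|W\phi(D_p)\rr^\beta\|_\HS^2\,dp<\infty.
\end{equation}
\end{lemma}

\begin{proof}
We write forms on $M$ in the coframe $dt_i,e^{-t_i}dz_i$ and divide their coefficients by $W$. This is unitary onto the $L^2$-space for the measure $dt\,dz$. After the Fourier transform in $z=(z_1,z_2)$, the differential $d$ becomes
\[
  \sum_{i=1}^2\left(dt_i\wedge(\partial_i+1-N_i)+\sqrt{-1}e^{t_i}\xi_i\wedge\right)
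\]
at the frequency $\xi=(\xi_1,\xi_2)$. For $\xi_1,\xi_2\ne0$, take $\theta_i=\sqrt{-1}\xi_i/|\xi_i|$ and a unit vector $\eta_i\perp\xi_i$, and use the variable $\tilde t=t+(\log|\xi_1|,\log|\xi_2|)$. Then $D=d_f+d_f^*$ becomes $D_p$ with $p=\log|\xi_1|-\log|\xi_2|$.

Let $\phi$ be a real even Schwartz function. Let $K_\xi(t,t')$ be the Fourier transform in $z$ of the kernel function of $\phi(D)$. By Plancherel's theorem, the pointwise trace of $\phi(D)^2\Pi$ at $(t,z)$ is
\begin{equation}\label{pointwise}
  (2\pi)^{-4}W(t)^2\int_{\R^4}\int_A|K_\xi(t,t')\Pi|^2\,dt'\,d\xi.
\end{equation}
The measure $W(t)^2d\xi$ pushes forward to a constant multiple of $W(\tilde t)^2d\tilde t$. We average over $t=(t_1,0)$ with $0\le t_1\le1$. For each fixed $\tilde t$, the parameter $p$ then runs once over $\R/\Z$. So the average of \eqref{pointwise} is $c\int\phi^2d\mu$. This gives the formula for $\bar h$. It also shows that $\int\phi^2d\mu<\infty$ for all such $\phi$, so $\mu$ has polynomial growth.

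If $\widehat\phi\in C_c^\infty(\R)$, then the kernel function of $\phi(D)$ is smooth and has finite propagation. Hence for $t$ as above, $K_\xi(t,t')$ is supported in a fixed compact set of $t'$ and decays rapidly in $\xi$. The weight $\rr^\beta$ contributes at most a multiple of $(1+|\log|\xi_1||+|\log|\xi_2||)^{2\beta}$ to the integrand of \eqref{pointwise}, with $\Pi$ omitted. The integral stays finite, proving \eqref{HS}.
\end{proof}

\section{Estimate near a wall}\label{Wall}

In this section, we construct a contraction of the reduced complex across each wall, and use it to bound the mass of a form near the wall and beyond it.

\subsection{Contraction}

For $I\subset\{1,2\}$, let $E_I\subset E$ be spanned by the monomials which contain $\eta_i$ exactly for $i\in I$. Then $E=\bigoplus_IE_I$ is an orthogonal decomposition preserved by $\dd_p$ and $\dd_p^*$. We put $\rho_i=1+\max\{-t_i,0\}$.

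\begin{lemma}\label{contraction}
Let $\delta=\dd_p$ if $i\in I$, and $\delta=\dd_p^*$ if $i\notin I$. There is a linear map $T\colon C_c^\infty(A;E_I)\to C^\infty(A;E_I)$, of degree opposite to that of $\delta$, such that
\[
  u=\delta Tu+T\delta u\quad\text{and}\quad\|\rho_i^{-1}Tu\|\le C\|u\|.
\]
\end{lemma}

\begin{proof}
Conjugating by the bounded functions $e^{\pm f_p}$, we may replace $\dd_p$ with $\dd$. Let $\iota_t,\iota_\theta$ be the contractions dual to $dt_i,\theta_i$ with respect to the six generators of $E$, and let $n=\theta_i\wedge\iota_\theta$. The anticommutators with $\dd$ are
\[
  \{\dd,\iota_t\}=\partial_i+1-N_i,\qquad\{\dd,\iota_\theta\}=e^{t_i}+dt_i\wedge\iota_\theta.
\]
If $i\in I$, then $N_i=1+n$ on $E_I$, and we put $\iota=\iota_\theta-\iota_t$ and $P=n+dt_i\wedge\iota_\theta$. If $i\notin I$, then $N_i=n$, and we put $\iota=(\iota_\theta+\iota_t)^*$ and $P=(1-n+dt_i\wedge\iota_\theta)^*$. In both cases, $P$ is a constant idempotent and
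\[
  L:=\{\delta,\iota\}=-\partial_i+e^{t_i}+P.
\]
On smooth functions vanishing for large $t_i$, the operator $L$ is bijective with
\[
  (L^{-1}u)(t)=\int_0^\infty\exp(e^{t_i}-e^{t_i+s})e^{-sP}u(t+s\mathbf{e}_i)\,ds,
\]
where $\mathbf{e}_i$ is the $i$-th coordinate vector. Since $\delta^2=0$, $\delta$ commutes with $L$. So $T=\iota L^{-1}$ satisfies the first identity.

As $e^{-sP}=1-P+e^{-s}P$ is bounded for $s\ge0$, we have $|Tu|\le Cw$, where $w\ge0$ solves $-\partial_iw+e^{t_i}w=|u|$ and vanishes for large $t_i$. Note that $w$ is bounded. Multiplying this equation by $\rho_i^{-1}w$ and integrating by parts, we get
\[
  \frac12\int\rho_i^{-2}w^2\le\int\left(\frac12\partial_i(\rho_i^{-1})+e^{t_i}\rho_i^{-1}\right)w^2=\int\rho_i^{-1}w|u|.
\]
Thus $\|\rho_i^{-1}w\|\le2\|u\|$, completing the proof.
\end{proof}

\subsection{Nonconcentration}

\begin{proposition}\label{wall}
For $u\in C_c^\infty(A;E)$, $\ell\ge1$ and $\Lambda\ge2$, we have
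\[
  \int_{\rho_i\le\ell}|u|^2\le C\left(\frac{\|u\|^2}{\log\Lambda}+\Lambda\ell\|u\|\|D_pu\|\right).
\]
\end{proposition}

\begin{proof}
We may assume that $u$ takes values in some $E_I$. Let $\chi$ be equal to $1$ for $\rho_i\le\ell$, to $\log(\Lambda\ell/\rho_i)/\log\Lambda$ for $\ell\le\rho_i\le\Lambda\ell$, and to $0$ otherwise. Then $\rho_i|d\chi|\le1/\log\Lambda$ and $\rho_i\chi\le\Lambda\ell$. By Lemma \ref{contraction},
\begin{align*}
  \int\chi|u|^2&=\langle Tu,\delta^*(\chi u)\rangle+\langle T\delta u,\chi u\rangle\\
  &\le C\|u\|\|\rho_i\delta^*(\chi u)\|+C\|\delta u\|\|\rho_i\chi u\|.
\end{align*}
Since $\|\delta u\|^2+\|\delta^*u\|^2=\|D_pu\|^2$, the statement follows.
\end{proof}

\begin{corollary}\label{growth}
There is $\beta_0>0$ such that every nonzero solution of $D_pu=0$ on $A$ satisfies
\[
  \liminf_{R\to\infty}R^{-2\beta_0}\int_{r<R}|u|^2>0.
\]
\end{corollary}

\begin{proof}
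Let $V(R)=\int_{r<R}|u|^2$, and suppose $\epsilon R\ge1$. We cut off $u$ between $r=R$ and $r=2R$, and apply Proposition \ref{wall} with $\ell=2\epsilon R$ and $\Lambda=\epsilon^{-1/2}$. Then
\[
  V(\epsilon R)\le C(|\log\epsilon|^{-1}+\epsilon^{1/2})V(2R).
\]
Fix $\epsilon$ so small that the coefficient is at most $\frac12$, and iterate.
\end{proof}

\section{Scaling limit}\label{Blow}

In this section, we determine the scaling limits of low energy forms, and deduce a three annulus inequality.

\subsection{Limit forms}

Let $\sigma=\sigma_1\wedge\sigma_2$, where $\sigma_i=\eta_i$ for $i\in I$ and $\sigma_i=\theta_i$ for $i\notin I$. Among the monomials in the $\theta_i$ and $\eta_i$ which lie in $E_I$, this is the only one with $N_1=N_2=1$. We decompose a function $u$ with values in $E_I$ orthogonally as
\[
  u=u_\sigma\wedge\sigma+u^\perp,
\]
where $u_\sigma$ is a differential form on $A$. If $u$ has degree $k$, then $u_\sigma$ has degree $k-2$, so it vanishes unless $k=2,3,4$.

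Let $U=U(r_1,r_2)$ with $0<r_1<r_2<\infty$, and let $R_n\to\infty$ and $p_n\in\R/\Z$. We call smooth functions $u_n\colon R_nU\to E$ of degree $k$ an \emph{admissible sequence} if
\[
  \|u_n\|_{L^2(R_nU)}+R_n\|D_{p_n}u_n\|_{L^2(R_nU)}
\]
is bounded. If they take values in $E_I$, then we define forms on $U$ by rescaling the coefficients:
\[
  a_n(t)=R_n(e^{f_{p_n}}u_n)_\sigma(R_nt),\qquad b_n(t)=R_n(e^{-f_{p_n}}u_n)_\sigma(R_nt).
\]
After passing to a subsequence, they converge weakly in $L^2(U\cap\mathcal{C})$ to forms $a,b$.

We recall the div-curl lemma \cite{M}. If forms $a_n,b_n$ on a plane domain converge weakly in $L^2$ to $a,b$, and $da_n,d^*b_n$ are bounded in $L^2_{\mathrm{loc}}$, then $\langle a_n,b_n\rangle\to\langle a,b\rangle$ as distributions.

\begin{proposition}\label{limit}
The limit forms have the following properties.
\begin{enumerate}
  \item $da$ and $d^*b$ are the weak limits in $L^2_{\mathrm{loc}}(U\cap\mathcal{C})$ of
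  \[
    R_n^2(e^{f_{p_n}}\dd_{p_n}u_n)_\sigma(R_nt)\quad\text{and}\quad R_n^2(e^{-f_{p_n}}\dd_{p_n}^*u_n)_\sigma(R_nt).
  \]
  \item For any annulus $U'$ relatively compact in $U$,
  \[
    \int_{R_nU'}|u_n|^2\to\int_{U'\cap\mathcal{C}}\langle a,b\rangle.
  \]
  \item If $k=2,4$, then $b$ is a positive constant multiple of $a$. If $k=3$, then $*b=\kappa^{-1}c_F*'a$ and $\langle a,b\rangle=c_F|a|'^2$, where $c_F=\int_0^1e^{-2F}$.
  \item Suppose that $k=3$, and that $da=0$ and $d^*b=0$ near a point of the $i$-th wall in $U$. Then $a$ is smooth up to the wall near this point. There, the pullback to the wall of $a$ vanishes if $i\in I$, and that of $*'a$ vanishes if $i\notin I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $Q\subset\mathcal{C}$ is compact, then $\dd-\dd^\circ=O(e^{-cR_n})$ on $R_nQ$. The operator $\dd^\circ$ preserves each monomial in the $\theta_i$ and $\eta_i$, and acts as $d$ on the coefficient of $\sigma$. Hence $da_n$ and $d^*b_n$ differ from the stated forms by $o(1)$ in $L^2_{\mathrm{loc}}$. In particular, they are bounded there.

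(2) On the coefficient of any other monomial, $\dd^\circ$ acts as $d+\zeta\wedge$ for a constant $1$-form $\zeta\ne0$. Choose a constant vector $X$ with $\zeta(X)=1$. Then $\iota_X(\partial_X+1)^{-1}$ is an $L^2$-bounded contraction of $d+\zeta\wedge$. So $\delta=e^{-f_p}(d+\zeta\wedge)e^{f_p}$ has a bounded contraction too, and therefore
\[
  \|w\|\le C(\|\delta w\|+\|\delta^*w\|)
\]
for compactly supported $w$. Apply this to the components of $\chi(t/R_n)u_n^\perp$ with $\chi\in C_c^\infty(U\cap\mathcal{C})$. We get $\|\chi(t/R_n)u_n^\perp\|=O(R_n^{-1})$. By the div-curl lemma, the measures $R_n^2|u_n(R_nt)|^2dt$ thus converge vaguely to $\langle a,b\rangle dt$ on $U\cap\mathcal{C}$.

Next take $\chi\in C_c^\infty(U)$ with $\chi=1$ on $U'$, and put $\tilde u_n=\chi(t/R_n)u_n$. Then $\|\tilde u_n\|+R_n\|D_{p_n}\tilde u_n\|$ is bounded. By Proposition \ref{wall} with $\ell=2\epsilon R_n$ and $\Lambda=\epsilon^{-1/2}$, the above measures give $U'\cap\{t_i\ge-\epsilon\}$ a mass at most $C(|\log\epsilon|^{-1}+\epsilon^{1/2})$ for large $n$. Letting $\epsilon\to0$, we obtain (2).

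(3) We have $b_n=w_na_n$, where $w_n(t)=e^{-2f_{p_n}(R_nt)}$ depends only on $y$. In the weak-$*$ topology, $w_n\to c_F$ and $w_n^{-1}\to\kappa^2/c_F$. If $k=2$ or $4$, then $a_n$ or $b_n$, respectively, converges strongly in $L^2_{\mathrm{loc}}$ by Rellich's theorem, and the claim follows. Let $k=3$. The div-curl lemma for $a_n$ and the coclosed forms $w_ndx$ gives $b_x=c_Fa_x$. For the closed forms $w_n^{-1}dy$ and $b_n$, it gives $b_y=c_F\kappa^{-2}a_y$. These imply the stated formulas.

(4) Suppose $i\in I$. Take $\chi$ and $\tilde u_n$ as above with $\chi=1$ near the given point. Let $T_n$ be as in Lemma \ref{contraction} for $p_n$, and put
\[
  \varphi_n(t)=(e^{f_{p_n}}T_n\tilde u_n)_\sigma(R_nt),\qquad e_n(t)=R_n(e^{f_{p_n}}T_n\dd_{p_n}\tilde u_n)_\sigma(R_nt).
\]
By that lemma, $\varphi_n/(R_n^{-1}+|t_i|)$ and $e_n/(R_n^{-1}+|t_i|)$ are bounded in $L^2(\mathcal{C})$, and $\chi a_n=d\varphi_n+e_n+o(1)$ in $L^2_{\mathrm{loc}}(\mathcal{C})$. Taking weak limits, we get
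\[
  \chi a=d\varphi+e,\qquad\varphi/t_i,\ e/t_i\in L^2(\mathcal{C}).
\]
Let $\psi$ be a test function supported in a small disc about the given point. Let $\chi_\epsilon(t_i)$ be a cutoff which is $0$ for $t_i\ge-\epsilon$ and $1$ for $t_i\le-2\epsilon$, with $|d\chi_\epsilon|\le2/\epsilon$. Since $a$ is closed, $\int a\wedge d(\chi_\epsilon\psi)=0$. Hence
\[
  \int\chi_\epsilon a\wedge d\psi=\int\varphi\,d\psi\wedge d\chi_\epsilon-\int\psi\,e\wedge d\chi_\epsilon=O(\epsilon^{1/2}).
\]
So the extension of $a$ by zero is closed in the disc. Thus $a$ has an $H^1$ primitive which vanishes on the wall. By (3), this primitive is $q'$-harmonic, and the reflection principle gives the claim.

If $i\notin I$, we use $\dd_{p_n}^*$ and $e^{-f_{p_n}}$ instead, and get $\chi b=d^*\varphi+e$ with the same bounds. Then the same argument applies to the closed form $*b=\kappa^{-1}c_F*'a$.
\end{proof}

\subsection{Three annulus inequality}

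We put
\[
  \Gamma_2=\Gamma_4=\{1\}\quad\text{and}\quad\Gamma_3=\gamma\Z.
\]
For an admissible sequence with values in $E$, we pass to a subsequence such that all four components have limit forms. Let $\mathcal{M}(\rho)$ be the sum over $I$ of $\int_{U(\rho,2\rho)\cap\mathcal{C}}\langle a,b\rangle$.

\begin{lemma}\label{expansion}
If $k\in\{2,3,4\}$ and $R_n\|D_{p_n}u_n\|_{L^2(R_nU)}\to0$, then there are $c_\nu\ge0$ such that
\[
  \mathcal{M}(\rho)=\sum_{\nu\in\Gamma_k}c_\nu\rho^{2\nu}
\]
whenever $U(\rho,2\rho)\subset U$.
\end{lemma}

\begin{proof}
By Proposition \ref{limit}, $da=0$ and $d^*b=0$. If $k=2,4$, then $a$ and $b$ are constant, and we are done. If $k=3$, then $a=d\varphi$ for a $q'$-harmonic function $\varphi$ on $U\cap\mathcal{C}$. It is constant on the $i$-th wall for $i\in I$, and satisfies the Neumann condition there for $i\notin I$. By separation of variables, up to a constant, $\varphi$ is a series in
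\begin{alignat*}{3}
  &r^\nu\sin\nu\vartheta&&(\nu\in\gamma(2\Z+1))&&\text{for }I=\{1\},\\
  &r^\nu\cos\nu\vartheta&&(\nu\in\gamma(2\Z+1))&&\text{for }I=\{2\},\\
  &\vartheta,\ r^\nu\sin\nu\vartheta&&(0\ne\nu\in2\gamma\Z)&&\text{for }I=\{1,2\},\\
  &\log r,\ r^\nu\cos\nu\vartheta\quad&&(0\ne\nu\in2\gamma\Z)\qquad&&\text{for }I=\emptyset.
\end{alignat*}
In each line, the differentials of these functions are mutually $q'$-orthogonal on every arc $r=\mathrm{const}$, including those for $\nu$ and $-\nu$. The energy of the term with exponent $\nu$ on $U(\rho,2\rho)$ is proportional to $\rho^{2\nu}$, where $\vartheta$ and $\log r$ have exponent $0$. Thus the statement follows.
\end{proof}

For a function $u$, we write $m_j=\int_{U(2^j,2^{j+1})}|u|^2$.

\begin{proposition}\label{three}
Let $k\in\{2,3,4\}$, and let $\beta_1<\beta_2$ satisfy $[\beta_1,\beta_2]\cap\Gamma_k=\emptyset$. There are $j_0,C$ such that every smooth $u$ of degree $k$ satisfies
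\[
  m_{j+1}-4^{\beta_1}m_j\ge4^{\beta_2}(m_j-4^{\beta_1}m_{j-1})-C4^j\int_{U(2^{j-1},2^{j+2})}|D_pu|^2
\]
for all $j\ge j_0$ and all $p$.
\end{proposition}

\begin{proof}
Otherwise, the inequality fails with $C=n$ for some $u_n,p_n$ and $j_n\ge n$. Then $m_{j_n}\ne0$, and we normalize $m_{j_n}=1$. Put $R_n=2^{j_n}$. The failure implies that $u_n$ is admissible on $U(\frac12,4)$ and satisfies the assumption of Lemma \ref{expansion}. By Proposition \ref{limit} (2), we have $\mathcal{M}(1)=1$ and $\mathcal{M}(2^{\pm1})\le\liminf m_{j_n\pm1}$. Hence
\[
  0\ge\mathcal{M}(2)-(4^{\beta_1}+4^{\beta_2})\mathcal{M}(1)+4^{\beta_1+\beta_2}\mathcal{M}(\tfrac12)
  =\sum_{\nu\in\Gamma_k}\frac{c_\nu}{4^\nu}(4^\nu-4^{\beta_1})(4^\nu-4^{\beta_2}).
\]
The last sum is positive since $\sum c_\nu=1$, which is a contradiction.
\end{proof}

\section{Spectral density}\label{Density}

In this section, we bound $\mu([0,\lambda])$ from both sides, and prove the main theorems.

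\subsection{Upper bound}

\begin{proposition}\label{Hardy}
Let $0<\beta<1$ for $k=2,4$, and $0<\beta<\gamma$ for $k=3$. Then every $u\in C_c^\infty(A;E)$ of degree $k$ satisfies
\[
  \|\rr^{-\beta}u\|\le C\|\rr^{1-\beta}D_pu\|.
\]
\end{proposition}

\begin{proof}
Choose $0<\beta_1<\beta<\beta_2$ such that $[\beta_1,\beta_2]\cap\Gamma_k=\emptyset$ and $\beta_1<\beta_0$, where $\beta_0$ is as in Corollary \ref{growth}. Multiply the inequality in Proposition \ref{three} by $4^{-\beta j}$ and sum over $j\ge j_0$. Since
\[
  4^{\beta_1}+4^{\beta_2}-4^\beta-4^{\beta_1+\beta_2-\beta}=4^{-\beta}(4^\beta-4^{\beta_1})(4^{\beta_2}-4^\beta)>0,
\]
we get
\begin{equation}\label{compact error}
  \|\rr^{-\beta}u\|\le C\left(\|\rr^{1-\beta}D_pu\|+\|u\|_{L^2(r<2^{j_0})}\right).
\end{equation}

Suppose that the statement is false. Then there are $u_n$ and $p_n\to p$ with $\|\rr^{-\beta}u_n\|=1$ and $\|\rr^{1-\beta}D_{p_n}u_n\|\to0$. By the elliptic estimate and Rellich's theorem, a subsequence converges in $L^2_{\mathrm{loc}}$ to a solution of $D_pu=0$ with $m_j=O(4^{\beta j})$. By \eqref{compact error}, $u\ne0$. If $m_j>4^{\beta_1}m_{j-1}$ for some $j\ge j_0$, then iterating Proposition \ref{three} gives $m_{j+l}\ge c4^{\beta_2l}$ for all $l\ge0$ with $c>0$, which is impossible. Hence $m_j=O(4^{\beta_1j})$. This contradicts Corollary \ref{growth}.
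\end{proof}

\begin{corollary}\label{upper}
If $0<\beta<\gamma\le2$, then $\mu([0,\lambda])\le C\lambda^{2\beta}$ for $0<\lambda\le1$.
\end{corollary}

\begin{proof}
Let $P_\lambda$ be the spectral projection of $D_p$ for $[-\lambda,\lambda]$, and let $u$ be a form of degree $k$ in its range. Then $u$ is smooth and $\|D_pu\|\le\lambda\|u\|$. Take a cutoff $\chi$ which is $1$ for $r\le1/\lambda$ and $0$ for $r\ge2/\lambda$, with $|d\chi|\le C\lambda$. Let $b$ be an exponent allowed in degree $k$ by Proposition \ref{Hardy}. Applying that proposition to $\chi u$, we get
\begin{equation}\label{cutoff}
  \|\rr^{-b}u\|\le C\|\rr^{1-b}\chi D_pu\|+C\lambda^b\|u\|.
\end{equation}
If $b\le1$, this gives
\begin{equation}\label{low energy}
  \|\rr^{-b}u\|\le C\lambda^b\|u\|.
\end{equation}
Let $k=3$ and $1<b<\gamma$. The two components of $D_pu$ have degrees $2,4$ and lie in the range of $P_\lambda$. As $0<b-1<1$, \eqref{low energy} gives $\|\rr^{1-b}D_pu\|\le C\lambda^b\|u\|$. So by \eqref{cutoff}, the estimate \eqref{low energy} holds in this case too. Thus $\|\rr^{-\beta}P_\lambda\Pi\|\le C\lambda^\beta$.

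Choose an even function $\phi$ with $\widehat\phi\in C_c^\infty(\R)$ and $\phi\ge1$ on $[-1,1]$. Then
\[
  \|WP_\lambda\Pi\|_\HS\le\|W\phi(D_p)P_\lambda\Pi\|_\HS\le\|W\phi(D_p)\rr^\beta\|_\HS\|\rr^{-\beta}P_\lambda\Pi\|.
\]
The statement follows from \eqref{mu} and \eqref{HS}.
\end{proof}

\subsection{Lower bound}

We construct forms which are harmonic on a large disc and have enough mass near the vertex of $\mathcal{C}$. They are modelled on $d(r^\gamma\sin\gamma\vartheta)\wedge\eta_1\wedge\theta_2$.

\begin{proposition}\label{harmonic}
Let $\gamma<\beta<2\gamma$. There are $j_0$ and $c,C>0$ with the following property. For all large $R=2^J$ and all $p$, there is $u$ of degree $3$ in the domain of $D_p$ such that
\[
  \|u\|\le C,\qquad D_pu=0\text{ on }\{r<R\},\qquad m_{j_0}\ge cR^{-2\beta}.
\]
\end{proposition}

\begin{proof}
Let $I=\{1\}$, so that $\sigma=\eta_1\wedge\theta_2$. Take $0\ne\psi\in C_c^\infty(U(1,2)\cap\mathcal{C})$ with $\psi\ge0$, and put
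\[
  b_0=\psi\,d(r^{-\gamma}\sin\gamma\vartheta),\qquad w(t)=R^{-1}e^{f_p(t)}b_0(t/R)\wedge\sigma.
\]
Let $u$ be the orthogonal projection of $w$ onto the closed subspace of $L^2(A;E_I)$ consisting of the $\dd_p$-closed forms of degree $3$. Then $\|u\|\le\|w\|\le C$. Since $w-u$ is orthogonal to $\dd_pC_c^\infty(A;E)$, we have
\[
  \dd_pu=0,\qquad\dd_p^*u=\dd_p^*w=R^{-2}e^{f_p}(d^*b_0)(t/R)\,\sigma+O(e^{-cR}).
\]
In particular, $u$ is smooth, $D_pu$ is supported in $U(R,2R)$, and $R\|D_pu\|$ is bounded.

For any $J_n\to\infty$ and $p_n$, these forms are admissible on every annulus. By Proposition \ref{limit} and a diagonal argument, a subsequence has a limit $a=d\varphi\in L^2(\mathcal{C})$. Here $\varphi$ vanishes on the first wall, satisfies the Neumann condition on the second wall, and solves
\[
  -c_F(\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\vartheta^2)\varphi=d^*b_0.
\]
No nonzero series in the functions $r^\nu\sin\nu\vartheta$ has finite energy on $\mathcal{C}$. So this problem has at most one solution of finite energy, and $\varphi$ is independent of the sequence. Hence for each fixed $l$,
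\begin{equation}\label{uniform}
  m_{J-l}\to\mathcal{M}(2^{-l})\quad(J\to\infty)\quad\text{uniformly in }p.
\end{equation}

Put $\varphi_1(r)=\int_0^\Omega\varphi\sin\gamma\vartheta\,d\vartheta$. Since the energy is finite, $\varphi_1=c_1r^\gamma$ for $r<1$ and $\varphi_1=c_2r^{-\gamma}$ for $r>2$. Integrating the equation against $r^{-\gamma}\sin\gamma\vartheta$, we get
\[
  2\gamma c_Fc_1=\int_{\mathcal{C}}(d^*b_0)\,r^{-\gamma}\sin\gamma\vartheta\;r\,dr\,d\vartheta
  =\kappa\int_{\mathcal{C}}\psi\,|d(r^{-\gamma}\sin\gamma\vartheta)|^2\,dt>0.
\]
Only positive exponents occur in the expansion of $\varphi$ for $r<1$, and $\gamma$ is the least of them. Therefore $\rho^{-2\gamma}\mathcal{M}(\rho)$ has a positive limit as $\rho\to0$. As $\beta>\gamma$, we can fix $l\ge2$ with $0<\mathcal{M}(2^{-l})<4^\beta\mathcal{M}(2^{-l-1})$. By \eqref{uniform}, for large $J$ and all $p$,
\[
  \tfrac12\mathcal{M}(2^{-l})\le m_{J-l}<4^\beta m_{J-l-1}.
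\]
Now we apply Proposition \ref{three} with $\beta_1=\beta<\beta_2<2\gamma$. Its error term vanishes for $j\le J-2$. By downward induction, $m_j<4^\beta m_{j-1}$ for $j_0\le j\le J-l$. Thus $m_{j_0}\ge4^{-\beta(J-l-j_0)}m_{J-l}\ge cR^{-2\beta}$.
\end{proof}

\begin{corollary}\label{lower}
We have $\mu([0,\lambda])\ge\lambda^{2\gamma+o(1)}$ as $\lambda\to0$.
\end{corollary}

\begin{proof}
Take a real even Schwartz function $\phi$ with $\phi(0)=1$ such that $\widehat\phi$ is supported in $(-\frac{1}{2\kappa},\frac{1}{2\kappa})$. Let $\beta,R,u$ be as in Proposition \ref{harmonic}. By finite propagation, $e^{\sqrt{-1}sD_p}D_pu=0$ on $\{r\le R/2\}$ for $|s|<\frac{R}{2\kappa}$. Hence $\phi(RD_p)u=u$ there. Since $W$ has a positive lower bound on $U(2^{j_0},2^{j_0+1})$, we get $\|W\phi(RD_p)\Pi\|_\HS^2\ge cR^{-2\beta}$, and so
\[
  \int\phi(R\lambda)^2d\mu(\lambda)\ge cR^{-2\beta}.
\]
As $\mu$ has polynomial growth, for $0<\epsilon<1$, the contribution of $\lambda>R^{\epsilon-1}$ decays faster than any power of $R$. Thus $\mu([0,R^{\epsilon-1}])\ge c'R^{-2\beta}$ for all large $R=2^J$. Letting $\epsilon\to0$ and $\beta\to\gamma$, we obtain the statement.
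\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
If $\Omega\ge\frac\pi4$, then $\gamma\le2$. By Corollaries \ref{upper} and \ref{lower}, we have $\mu([0,\lambda])=\lambda^{2\gamma+o(1)}$ as $\lambda\to0$. Since $\mu$ has polynomial growth, this gives $\int e^{-s\lambda^2}d\mu=s^{-\gamma+o(1)}$. The statement follows from Lemma \ref{Plancherel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F=0$. Then $\Omega=\omega$ and $h_3(s,x)=\bar h(s)$ for all $x$. So $\alpha_3(M_\omega)=2\gamma=\pi/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Witten}]
Take $\omega=\frac\pi2$ and $F(x)=\tau\sin2\pi x$. Then $\kappa=I_0(2\tau)$ and $\Omega=2\arctan\kappa\ge\frac\pi2$. Push the volume of a unit ball forward by $t_1-t_2\colon M\to\R/\Z$. By the action of $S$, the result is a translate of a fixed measure. Its density lies between two positive constants, because $t_1-t_2$ ranges over an open interval of length $2\sqrt2$ on the ball. Hence $\int_{B(x,1)}h_3(s,y)\,dy$ is comparable to $\bar h(s)$ uniformly in $x$ and $s$, and Theorem \ref{general} gives the formula. Finally, $I_0(2\tau)>1$ for $\tau\ne0$, and $I_0(2\tau)\to\infty$ as $\tau\to\infty$.
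\end{proof}

\section{Questions}\label{Questions}

In this section, we list what our method leaves open. By Theorem \ref{main}, a discrete cocompact group on one of two bilipschitz manifolds and a transitive group on the other do not force their Novikov-Shubin numbers to agree. A positive answer to the following question would thus have to use the discreteness, or at least the unimodularity, of both groups.

\begin{question}
Do bilipschitz Galois coverings of closed manifolds have the same Novikov-Shubin numbers?
\end{question}

A symmetric space has finite Novikov-Shubin numbers near the middle degree when its fundamental rank is positive, and they are given by this rank \cite{O}. Our deformation needs a corner, and $\HH^3\times\HH^3$ has fundamental rank two.

\begin{question}
Does an analogue of Theorem \ref{main} hold for every symmetric space of noncompact type of fundamental rank at least two?
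\end{question}

Finally, Theorem \ref{Witten} suggests a possible characterization of amenability.

\begin{question}
Is every finitely generated nonamenable group the deck group of a covering of a closed manifold on which the Witten deformation by some bounded function changes a Novikov-Shubin number?
\end{question}

\end{document}
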